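\documentclass{amsart}
\title{On the uniqueness and rigidity of Yangians as associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\Ytw}{Y^{\mathrm{tw}}(\g)}
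\newcommand{\UJ}{U^{\mathrm{Jor}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a complex simple Lie algebra. A theorem of Drinfeld, whose uniqueness half was recently proved by Gautam, Wendlandt and Xu, characterizes the Yangian of $\mathfrak g$ among the Hopf algebra deformations of $U(\mathfrak g[u])$ with a prescribed cobracket. We discard the coproduct and determine all deformations of $U(\mathfrak g[u])$ as an associative algebra. There are exactly four filtered ones: the trivial one, a Jordanian twist, the Yangian, and the twisted Yangian of the identity involution. The Yangian is rigid, in that its second Hochschild cohomology vanishes. Every formal deformation is either a twist by vector fields on the line, or a member of a family indexed by formal sections of the square of the tangent bundle. The proofs rest on a vanishing theorem for currents on an arbitrary smooth affine variety. It also shows that the cohomology classes responsible for Yangians have an analogue on surfaces, and none in dimension three or more.
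\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction}\label{sec:intro}

\subsection{}
Let $\g$ be a finite-dimensional complex simple Lie algebra, and let $U=U(\g[u])$ be the enveloping algebra of its current algebra, graded by $\deg u=1$. The Yangian $Y(\g)$ is a filtered algebra whose associated graded algebra is $U$. Drinfeld \cite[Thm.~2]{Dr} singled it out by means of its coproduct: it gives the only homogeneous Hopf algebra deformation of $U$ which induces the rational cobracket on $\g[u]$. This uniqueness was proved in full by Gautam, Wendlandt and Xu \cite{GWX}. Their argument uses the coproduct twice, first to normalize the generators and then to force the relations.

This leaves open how special the Yangian is as an algebra. Which associative algebras degenerate to $U$? Can the Yangian be deformed any further? Why do quantum current algebras occur in one and two variables, but apparently not in three? In this article we answer the first two questions for every $\g$, and give a cohomological answer to the third.

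\subsection{Three deformations}\label{ssec:examples}
A \emph{filtered deformation} of $U$ is an associative algebra $\A$ with an exhaustive filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that $\gr\A\cong U$ as graded algebras. Besides $U$ itself, we have three examples.

The first is the Yangian. Choose a Cartan subalgebra $\h$ and root vectors $x_\alpha^\pm$ which are dual under an invariant form, and set $\nu(h)=\frac12\sum_{\alpha>0}\alpha(h)x_\alpha^-x_\alpha^+$ for $h\in\h$. The $\C[\hbar]$-algebra $Y_\hbar(\g)$ is generated by the Lie algebra $\g$ in degree $0$ and a copy $J(\g)$ of its adjoint representation in degree $1$, subject to
\begin{equation}\label{eq:yangian}
\begin{aligned}
{}[J(h_1),J(h_2)]&=\hbar^2[\nu(h_2),\nu(h_1)]\quad (h_1,h_2\in\h)&&\text{if }\g\ncong\Lsl_2,\\
[[J(e),J(f)],J(h)]&=\hbar^2(fJ(e)-J(f)e)h&&\text{if }\g\cong\Lsl_2 .
\end{aligned}
\end{equation}
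It is free over $\C[\hbar]$ and reduces to $U$ modulo $\hbar$; see \cite{Lev} and \cite[\S5]{GWX}. Setting $\hbar=1$ gives $Y(\g)$.

The second is the twisted Yangian $\Ytw\subset Y(\g)$ of the identity involution, which was introduced by Belliard and Regelskis \cite{BR}. We only need to know that it is a subalgebra with $\gr\Ytw=U(\g[u^2])\subset U$; see \cite[Thm.~B]{Lu}. Since $\g[u^2]\cong\g[u]$, it becomes a filtered deformation of $U$ when all degrees are halved.

The third is the Jordanian twist $\UJ$, an instance of the deformation formula of \cite{CGG}. It is the vector space $U$ with the product
\[
a*b=a\cdot(1+\partial)^{\deg a}(b),
\]
where $\partial$ is the derivation of $U$ induced by $d/du$.

\subsection{Main results}\label{ssec:main}
Our first theorem says that this list is complete. We write $\HH^\bullet$ for Hochschild cohomology.

\begin{thm}\label{thm:filtered}
Let $\g$ be any complex simple Lie algebra.
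\begin{enumerate}
\item\label{filt:1} Every filtered deformation of $U$ is isomorphic, as a filtered algebra, to exactly one of $U$, $\UJ$, $\Ytw$ and $Y(\g)$.
\item\label{filt:2} If a filtered deformation $\A$ admits a filtered algebra homomorphism $\A\to\A\otimes\A$ which induces the standard coproduct of $U$, then $\A$ is isomorphic to $U$ or to $Y(\g)$.
\item\label{filt:3} One has
\[
\HH^1(Y(\g))\cong\C,\qquad \HH^2(Y(\g))=0,\qquad \HH^1(\Ytw)=\HH^2(\Ytw)=0.
\]
In particular, every formal deformation of the algebra $Y(\g)$ is trivial. Modulo inner derivations, every derivation of $Y(\g)$ is a multiple of the infinitesimal shift $x\mapsto0$, $J(x)\mapsto x$.
\end{enumerate}
\end{thm}

Part \eqref{filt:2} assumes neither coassociativity nor any formula for a cobracket. Part \eqref{filt:3} concerns the abstract algebras, with no condition on the filtration.

\subsection{Formal deformations}\label{ssec:formal}
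We next drop the grading. A \emph{formal deformation} of $U$ is an associative $\C\fml$-bilinear product on $U\fml$ which reduces to that of $U$. An \emph{equivalence} is an isomorphism which is the identity modulo $\hbar$. A non-trivial formal deformation has a well-defined \emph{leading term} $\hbar^kc$ with $0\neq c\in\HH^2(U)$; see Section \ref{ssec:hochschild}.

Let $W=\C[u]\partial$ be the Lie algebra of vector fields on the line, and let $T_2=\C[u]\partial^2$ be the $W$-module of sections of the square of the tangent bundle. As $W$ acts on $U$ by derivations, each Drinfeld twist for $U(W)$ deforms the product of $U$. We call these deformations \emph{twists by $W$}; see Section \ref{ssec:twists}. Identify $\Lambda^2W$ with the space of expressions $\rho(u_1,u_2)\partial_1\partial_2$ in which $\rho$ is a skew-symmetric polynomial. Set $P=\Lambda^2W$ if $\g\ncong\Lsl_2$. If $\g\cong\Lsl_2$, let $P$ be the larger space in which $\rho$ may have a simple pole along $u_1=u_2$.

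\begin{thm}\label{thm:formal}
Let $\g$ be any complex simple Lie algebra.
\begin{enumerate}
\item\label{form:1} $\HH^2(U)\cong P\oplus T_2$.
\item\label{form:2} There is a family of formal deformations $Y_\eta$ of $U$, indexed by $\eta\in\hbar T_2\fml$, such that the leading term of $Y_\eta$ is the lowest term of $\eta$.
\item\label{form:3} Consider a formal deformation of $U$ with leading term $\hbar^kc$. Either $c\in\Lambda^2W$ and it is equivalent to a twist by $W$, or $c\in T_2$ and it is equivalent to some $Y_\eta$.
\item\label{form:4} In the second case write $c=f\partial^2$, and let $N$ be a complement to $W\cdot c$ in $T_2$. Then one can take $\eta\in\hbar^kc+\hbar^{k+1}N\fml$. If $f$ is not a square, then $\dim N=\deg f-1$ and this $\eta$ is unique. If $f$ is a square, then $\dim N=\deg f$.
\end{enumerate}
\end{thm}

The space $N$ vanishes exactly when $\deg f\le1$. The case $f=1$ gives the Yangian, and the case $f=u$ gives the twisted Yangian.

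\subsection{Several variables}\label{ssec:several}
Let $X$ be a smooth connected affine variety of dimension $d\geq1$, and let $\fa=\g\otimes\C[X]$. Let $\ha\to\fa$ be any central extension with $\ha$ perfect, for instance $\fa$ itself or its universal central extension. First order deformations of $U(\ha)$ are built from the groups $H^2(\ha,\Sym^n\fa)$. Those with $n\le1$ describe central extensions and deformations of the Lie bracket. The remaining ones are as follows.

\begin{thm}\label{thm:varieties}
Assume that $d\geq2$ or $\g\ncong\Lsl_2$. Then
\[
\bigoplus_{n\geq2}H^2(\ha,\Sym^n\fa)\;\cong\;\Lambda^2_\C\Vect(X)\oplus
\begin{cases}
\Gamma(X,T_X^{\otimes2})&\text{if }d=1,\\
\Gamma(X,\Lambda^2T_X)&\text{if }d=2,\\
0&\text{if }d\geq3.
\end{cases}
\]
The first summand occurs for $n=2$. The second occurs for $n=3$ if $d=1$, and for $n=2$ if $d=2$.
\end{thm}

The first summand consists of infinitesimal twists. Thus quantum current algebras of any other kind are governed by $T_X^{\otimes2}$ on a curve and by Poisson structures on a surface, and have no first order counterpart in higher dimension.

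For affine spaces we go beyond first order. Let $\ha_d$ be the universal central extension of $\g[u_1,\dots,u_d]$. A formal deformation of $U(\ha_d)$ is \emph{homogeneous} if the coefficient of $\hbar^m$ in its product has degree $-m$. For $d=2$, it is \emph{bihomogeneous} if that coefficient has bidegree $(-m,-m)$.

\begin{cor}\label{cor:affine}\hfill
\begin{enumerate}
\item\label{aff:1} Let $\g\ncong\Lsl_2$. Up to equivalence and twisting by the two translations, a bihomogeneous deformation of $U(\ha_2)$ is determined by one complex number if $\g$ is not of type $\mathsf A$, and by two complex numbers if it is.
\item\label{aff:2} Let $d\geq3$, and suppose that $\g$ is not of type $\mathsf A$. Then every homogeneous deformation of $U(\ha_d)$ is equivalent to a twist by the Lie algebra of affine vector fields on $\C^d$.
\end{enumerate}
\end{cor}

The numbers in \eqref{aff:1} agree with the numbers of parameters in Guay's deformed double current algebras \cite{Gu,GY}. Part \eqref{aff:2} says that these algebras have no analogue in three or more variables outside type $\mathsf A$. In type $\mathsf A$, one can use matrices over a non-commutative deformation of the polynomial ring.

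\subsection{Outline of proof}
The module $\fa^{\otimes n}$ is the space of $\g^{\otimes n}$-valued functions on $X^n$, so its Lie algebra homology groups are sheaves on $X^n$. A weight argument shows that the low homology sheaves are supported on deep diagonals. As $X^n$ is smooth, they can contribute to cohomology only in high degrees. This eliminates all but finitely many $n$, and the remaining cases are computed in Section \ref{sec:cocycles}. The Yangian class appears there as a section of the determinant of the normal bundle to the small diagonal of $X^3$.

Section \ref{sec:obstructions} treats the obstructions. We compute enough of the Gerstenhaber bracket to see that $P$ and $T_2$ cannot both contribute to one deformation. We then show that $T_2$ is unobstructed. The reason is that $\partial^2$ is unobstructed, since the Yangian exists, and that changes of coordinate move $\partial^2$ in every direction. Theorems \ref{thm:filtered} and \ref{thm:formal} are deduced in Section \ref{sec:classification}. The results of Section \ref{ssec:several} are proved in Section \ref{sec:varieties}.

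\subsection{Remarks}
Earlier uniqueness theorems rely on coalgebraic data: a coproduct in \cite{Dr,GWX}, and a coaction or a coideal embedding in \cite{BR,Lu}. The role of the Yangian relation as an associative deformation of $U$ is stressed in \cite{CWY}. Quasi-Hopf algebras attached to a curve with a rational differential $\omega$ were proposed by Drinfeld \cite{DrQH} and constructed in \cite{ER,En}. They should correspond to $\eta=\hbar^2\omega^{-2}$, but we neither prove nor use this. In two variables, Costello \cite{Co} obtained uniqueness statements for $\mathfrak{gl}_K$ by requiring compatibility with all $\mathfrak{gl}_{K+R|R}$; see also \cite{EKR}. Here $\g$ is fixed.

The cohomology of current algebras has been studied with coefficients in current modules \cite{Zu}, in evaluation modules \cite{Te,BDMN}, and in the symmetric algebra of the \emph{coadjoint} module \cite{FGT}. Lemma \ref{lem:reflection} below is a version, in families, of a level zero case of Teleman's factorization results \cite{Te}. Its proof is modelled on Demazure's proof of Bott's theorem \cite{De}. The passage from $\HH^\bullet(U)$ to the cohomology of a deformation follows a standard pattern; see \cite{GG}.

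Three limits of our results should be noted. Corollary \ref{cor:affine}\eqref{aff:1} is a uniqueness statement and does not assert existence. For varieties other than affine spaces we work only to first order. Finally, Theorem \ref{thm:formal} lists all formal deformations, but does not determine the equivalences among twists, or among the normal forms in \eqref{form:4} when $f$ is a non-constant square.

\section{Current algebras and deformations}\label{sec:prelim}

This section fixes notation, records the standard results that we use, and locates the first non-trivial term in the product of the Yangian.

\subsection{The homology of the current algebra}\label{ssec:GL}
Let $\mathfrak b\supset\h$ be the positive Borel subalgebra of $\g$, let $\theta$ be the highest root, and set $e=x_\theta^+$. Let $\Omega\in\g\otimes\g$ be the Casimir tensor. Write $m_\g$ for the number of simple roots $\alpha$ with $(\alpha,\theta)\neq0$. It equals $\dim\Hom_\g(\g,\g\otimes\g)$, which is $2$ for $\Lsl_l$ with $l\geq3$, and $1$ otherwise.

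By the theorem of Garland and Lepowsky \cite{GL}, each $H_q:=H_q(u\g[u])$ is a finite-dimensional graded $\g$-module. The module $H_1$ is $\g$, placed in degree $1$. If $\g\ncong\Lsl_2$, then $H_2$ lies in degree $2$ and is the sum of the $m_\g$ simple modules of highest weights $2\theta-\alpha$, with $\alpha$ as above. Each of these occurs once in $\g\otimes\g$, inside $\Lambda^2\g$. If $\g\cong\Lsl_2$, then $H_2$ lies in degree $3$ and is the simple module of highest weight $2\theta$. It occurs once in $\g\otimes\g$, inside $\Sym^2\g$.

The minimal free resolution of the trivial $u\g[u]$-module has terms $U(u\g[u])\otimes H_q$, which are finitely generated. Hence $H^\bullet(\g[u],-)$ commutes with filtered colimits, and so with direct sums and flat base change. If $\g$ acts locally finitely on $M$, then \cite{HS}
\begin{equation}\label{eq:HS}
H^\bullet(\g[u],M)\cong H^\bullet(\g)\otimes H^\bullet(\g[u],\g;M).
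\end{equation}
The second factor equals $H^\bullet(u\g[u],M)^\g$. It is computed by a complex with terms $\Hom_\g(H_q,M)$ which is functorial in $M$, and it agrees with $H^\bullet(\g[u],M)$ in degrees at most $2$. In particular, $H^1(\g[u],\C)=H^2(\g[u],\C)=0$.

\subsection{Tensor fields}\label{ssec:fields}
Set $T_k=\C[u]\partial^k$, with $\deg\partial=-1$. The Lie algebra $W=T_1$ acts on $T_k$ by
\[
(v\partial)\cdot(f\partial^k)=(vf'-kv'f)\partial^k .
\]
It acts diagonally on \emph{rational tensor fields} $\phi(u_1,\dots,u_n)\partial_1^{k_1}\cdots\partial_n^{k_n}$, where $\phi$ is a rational function. We abbreviate $u_i-u_j$ to $u_{ij}$.

A formal change of coordinate $g(u)\in u+\epsilon\,\C[u][\![\epsilon]\!]$ is the exponential of an element of $\epsilon W[\![\epsilon]\!]$. It therefore acts on $M[\![\epsilon]\!]$ for every $W$-module $M$, compatibly with module maps. On tensor fields, it replaces $\phi$ by $\phi(g(u_1),\dots,g(u_n))\prod_ig'(u_i)^{-k_i}$.

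For $\g\cong\Lsl_2$, the residue along the diagonal is an isomorphism of $W$-modules
\begin{equation}\label{eq:residue}
P/\Lambda^2W\xrightarrow{\ \sim\ }T_3,\qquad \frac{s(u_1,u_2)}{u_{12}}\,\partial_1\partial_2\longmapsto s(u,u)\partial^3 .
\end{equation}

\subsection{Hochschild cochains}\label{ssec:hochschild}
In this subsection and the next, $U$ may be the enveloping algebra of any Lie algebra $\fl$. Let $C^i=\Hom(U^{\otimes i},U)$, let $\mu_0\in C^2$ be the product, and let $\dd=[\mu_0,-]$, where the bracket is that of Gerstenhaber \cite{Ge}. For $\gamma=\sum_{m\geq1}\hbar^m\gamma_m\in\hbar C^2\fml$, the associator of $\mu_0+\gamma$ is
\[
\As(\gamma)=\dd\gamma+\tfrac12[\gamma,\gamma].
\]
If $\gamma\equiv\gamma'$ modulo $\hbar^m$, then
\begin{equation}\label{eq:step}
\As(\gamma)-\As(\gamma')\equiv\hbar^m\dd(\gamma_m-\gamma'_m)\mod\hbar^{m+1}.
\end{equation}
An equivalence $1+\hbar^mb+\cdots$ changes $\gamma$ by $-\hbar^m\dd b$ modulo $\hbar^{m+1}$.

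A non-trivial deformation is therefore equivalent to one of the form $\gamma=\hbar^k\gamma_k+\cdots$, where $\gamma_k$ is a cocycle with non-zero class $c$. We call $\hbar^kc$ its leading term. To see that it is well defined, let $\Phi$ be an equivalence between two deformations which vanish modulo $\hbar^k$. Then $\log\Phi$ is a derivation of $U$ modulo $\hbar^k$. Hence $\Phi=(1+\hbar^kb+\cdots)\exp(D)$ with $D\in\hbar\operatorname{Der}(U)[\hbar]$, and the two coefficients of $\hbar^k$ are cohomologous.

If $U$ is graded, a splitting of the filtration turns a filtered deformation into a homogeneous formal deformation. A homogeneous equivalence specializes at $\hbar=1$ to an isomorphism of filtered algebras.

Antisymmetrization of cochains identifies $\HH^\bullet(U)$ with $H^\bullet(\fl,U)$ as a graded ring. Symmetrization identifies the $\fl$-module $U$ with $\bigoplus_n\Sym^n\fl$. Both maps commute with derivations of $\fl$. For $v,w\in\HH^1(U)$ and $c\in\HH^2(U)$, the Leibniz rule of \cite{Ge} reads
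\begin{equation}\label{eq:leibniz}
[v\cup w,c]=\varsigma\big((v\cdot c)\cup w-(w\cdot c)\cup v\big).
\end{equation}
Here $v\cdot c=[v,c]$ is the natural action, and the sign $\varsigma$ depends only on conventions.

Let $a\mapsto a^\dagger$ be the antipode of $U$. The formula
\[
(\tau c)(a_1,\dots,a_i)=(-1)^{(i-1)(i-2)/2}\,c(a_i^\dagger,\dots,a_1^\dagger)^\dagger
\]
defines an involution of $C^\bullet$ which preserves $\mu_0$ and the bracket. A deformation is $\tau$-invariant exactly when $\dagger$ remains an anti-automorphism. On antisymmetrized $2$-cochains, $\tau$ is composition with $-\dagger$. It therefore acts on $H^2(\fl,\Sym^n\fl)$ by $(-1)^{n+1}$.

\subsection{Twists}\label{ssec:twists}
Let a Lie algebra $\mathfrak w$ act on $U$ by derivations. An element $F\in1+\hbar U(\mathfrak w)^{\otimes2}\fml$ defines $\alpha(F)=\mu_0\circ(F-1)\in\hbar C^2\fml$. The associator $\As(\alpha(F))$ is the triple product of $U$ composed with
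\begin{equation}\label{eq:twist}
(\Delta\otimes1)(F)\,(F\otimes1)-(1\otimes\Delta)(F)\,(1\otimes F).
\end{equation}
If \eqref{eq:twist} vanishes, we call the deformation $\alpha(F)$ a \emph{twist by $\mathfrak w$}.

Suppose that \eqref{eq:twist} vanishes modulo $\hbar^m$. Its coefficient of $\hbar^m$ is then a cocycle in the cobar complex of $U(\mathfrak w)$. By Cartier's theorem \cite[Thm.~XVIII.7.1]{KaBook}, the cohomology of this complex is $\Lambda^\bullet\mathfrak w$, embedded as the skew tensors. We obtain a class $\omega\in\Lambda^3\mathfrak w$, which has two properties.
\begin{itemize}
\item The coefficient of $\hbar^m$ in $\As(\alpha(F))$ represents the image of $\omega$ under the cup product $\Lambda^3\mathfrak w\to\HH^3(U)$.
\item If $\omega=0$, then adding a multiple of $\hbar^m$ to $F$ makes \eqref{eq:twist} vanish modulo $\hbar^{m+1}$.
\end{itemize}

\subsection{The leading term of the Yangian}\label{ssec:leading}
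We return to $U=U(\g[u])$.

\begin{lem}\label{lem:yangian}
The algebra $Y_\hbar(\g)$ is given by a $\tau$-invariant product $\mu_0+\sum_{m\geq1}t^m\gamma_m$, where $t=\hbar^2$ and $\gamma_m$ has degree $-2m$. The cocycle $\gamma_1$ is not a coboundary.
\end{lem}

\begin{proof}
The relations \eqref{eq:yangian} define a graded $\C[t]$-algebra $Y_t$. It is free over $\C[t]$, because $Y_t\otimes_{\C[t]}\C[\hbar]=Y_\hbar(\g)$. The assignment $x\mapsto-x$, $J(x)\mapsto-J(x)$ extends to an anti-involution of $Y_t$, since it sends each relation to its negative. For this one uses $\nu(h)^\dagger-\nu(h)\in\h$, and $J(e)f-eJ(f)=fJ(e)-J(f)e$ in rank one. By averaging, we find a graded section $U\to Y_t$ which intertwines $\dagger$ with this anti-involution. This proves the first assertion.

If $\gamma_1=\dd b$, we may take $b$ of degree $-2$, so that $b$ kills the generators. There is then an isomorphism $Y_t/(t^2)\cong U[t]/(t^2)$ which fixes the generators. Hence the coefficient of $\hbar^2$ in \eqref{eq:yangian} vanishes in $U$. For $\Lsl_2$ this contradicts the PBW theorem.

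In higher rank, choose adjacent simple roots $\alpha$ and $\beta$, and put $\kappa_\lambda=x_\lambda^-x_\lambda^+\in\Sym^2\g$. Let $n(\lambda,\mu)$ be the coefficient of $x_\alpha^+x_\beta^+x_{\alpha+\beta}^-$ in the Poisson bracket $\{\kappa_\lambda,\kappa_\mu\}$. It vanishes unless $\lambda,\mu\in\{\alpha,\beta,\alpha+\beta\}$, and $n:=n(\alpha,\beta)$ is non-zero. Since $\sum_\mu\kappa_\mu$ Poisson commutes with every $\kappa_\lambda$, we have $n(\alpha,\alpha+\beta)=-n$ and $n(\beta,\alpha+\beta)=n$. The coefficient of the same monomial in $4\{\nu(h_1),\nu(h_2)\}$ is therefore
\[
-n\big(\alpha(h_1)\beta(h_2)-\beta(h_1)\alpha(h_2)\big),
\]
which is not identically zero.
\end{proof}

\section{Deformations: cocycles}\label{sec:cocycles}

We now compute the Hochschild cohomology of $U$ in low degrees. The general part of the argument, in Sections \ref{ssec:sheaves}--\ref{ssec:coinvariants}, is written for an arbitrary variety because it is needed again in Section \ref{sec:varieties}.

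\subsection{Low degree cohomology}\label{ssec:HH}
The following theorem contains Theorem \ref{thm:formal}\eqref{form:1}.

\begin{thm}\label{thm:HH}
Let $\fa=\g[u]$. For $i\le2$, the only non-zero groups $H^i(\fa,\Sym^n\fa)$ are
\[
H^0(\fa,\C)=\C,\quad H^1(\fa,\fa)=W,\quad H^2(\fa,\Sym^2\fa)\cong P,\quad H^2(\fa,\Sym^3\fa)\cong T_2 .
\]
These are isomorphisms of $W$-modules, and $\Lambda^2W\subset P$ is embedded by the cup product. Consequently $\HH^0(U)=\C$, $\HH^1(U)=W$ and $\HH^2(U)\cong P\oplus T_2$.
\end{thm}

\subsection{Tensor powers as sheaves}\label{ssec:sheaves}
Let $X$, $d$, $\fa$ and $\ha$ be as in Section \ref{ssec:several}, and put $A=\C[X]$. The inclusion $\g\subset\fa$ lifts to $\ha$, and the $\g$-module $\ha$ is the sum of $\fa$ and a trivial module. Fix $n$ and set $R=A^{\otimes n}=\C[X^n]$. For $f\in A$, let $f_k\in R$ be its pullback under the $k$-th projection.

For an $R$-module $M$, we let $xf\in\fa$ act on $\g^{\otimes n}\otimes M$ by $\sum_kx^{(k)}\otimes f_k$, where $x^{(k)}$ is the adjoint action on the $k$-th factor. The case $M=R$ gives $\fa^{\otimes n}$. We identify $\Sym^n\fa$ with $(\fa^{\otimes n})^{\fS_n}$ by summing over all permutations, so that the product of $\Sym\fa$ becomes the shuffle product.

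The Chevalley--Eilenberg chain complex of $\fa^{\otimes n}$ consists of free $R$-modules. Denote its homology by
\[
\cH_q=H_q(\ha,\fa^{\otimes n}).
\]
Since $\g$ is self-dual, applying $\Hom_R(-,M)$ to this complex gives the cochain complex of $\g^{\otimes n}\otimes M$. There is thus a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=\Ext_R^p(\cH_q,M)\ \Longrightarrow\ H^{p+q}(\ha,\g^{\otimes n}\otimes M).
\end{equation}
For $M=R$ it is $\fS_n$-equivariant. If also $\ha=\fa$, it is $\Vect(X)$-equivariant.

As $R$ is regular, the $c$-th term of its minimal injective resolution is the sum of the injective hulls of $R/\fp$ over the primes $\fp$ of height $c$. Let $L$ be an $R$-module, not necessarily finitely generated, with $L_\fp=0$ at all primes of height less than $c$. It follows that
\begin{equation}\label{eq:depth}
\Ext^p_R(L,R)=0\ \text{ for }p<c,\qquad \Ext^c_R(L,R)\hookrightarrow\prod_{\operatorname{ht}\fp=c}\Ext^c_{R_\fp}(L_\fp,R_\fp).
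\end{equation}

\subsection{A vanishing theorem}\label{ssec:vanishing}
A prime $\fp\subset R$ determines $n$ points of $X$ over its residue field. We call one of them \emph{isolated} if it differs from all the others.

\begin{prop}\label{pr:support}
If $\fp$ has $s$ isolated points, then $(\cH_q)_\fp=0$ for $q<s$. Hence $\cH_q$ is supported in codimension at least $d(n-q)/2$. In particular, $H^i(\ha,\fa^{\otimes n})$ vanishes for $i<n/2$ if $d=1$, and for $i<n$ if $d\geq2$.
\end{prop}

\begin{proof}
Extend scalars to $\cO=R_\fp$, and assume that the first $s$ points are isolated. The projections give homomorphisms $A\otimes\cO\to\cO$, with kernels $I_1,\dots,I_n$. For $k\le s$, the ideal $I_k$ is coprime to all the others. Choose $\epsilon_k\in A\otimes\cO$ which is $1$ modulo $I_k$ and lies in $I_l$ for all $l\neq k$.

Evaluation at the first $s$ points is a surjection $\ha\otimes\cO\to\g^{\oplus s}\otimes\cO$. Let $\fk$ be its kernel. The coefficient module is $V\otimes N$, where $V=\g^{\otimes s}$ and $N=\g^{\otimes(n-s)}\otimes\cO$. The Hochschild--Serre spectral sequence reads
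\[
H_p(\g^{\oplus s},V\otimes L_q)\Longrightarrow(\cH_{p+q})_\fp,\qquad L_q=H_q(\fk,N),
\]
where $L_q$ is computed over $\cO$. Since $x\epsilon_k$ kills $N$, the $k$-th copy of $x\in\g$ acts on $L_q$ through the action of $x\epsilon_k$ on $\Lambda^q\fk$. This action is nilpotent when $x$ is nilpotent. As $\g$ has a basis of nilpotent elements, $L_q$ is a locally finite $\g^{\oplus s}$-module.

The eigenvalues of $\theta^\vee\in\h$ on $\Lambda^q\fk$ lie in $[-2q,2q]$, and the operator $\prod_{k\le s}(e\epsilon_k)^2$ raises them by $4s$. If $q<s$, this operator is zero on $L_q$. It is not zero on the self-dual simple module $V$. Thus $V\otimes L_q$ has no trivial constituent, and its homology vanishes. This proves the first assertion.

If at most $q$ points are isolated, then at least $n-q$ points lie in clusters of size two or more. This condition has codimension at least $d(n-q)/2$. The last assertion now follows from \eqref{eq:ss} and \eqref{eq:depth}.
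\end{proof}

\subsection{Coinvariants}\label{ssec:coinvariants}
We regard $A$ as an $R$-module through the small diagonal $X\subset X^n$.

\begin{lem}\label{lem:coinv}
For $n=2,3$ one has $\cH_0=(\g^{\otimes n})_\g\otimes A$. For $n=4$, let $\fp$ be the generic point of the locus where the first two points coincide and the last two coincide. Then $(\cH_0)_\fp$ is the residue field of $\fp$, and the transposition $(12)$ acts trivially on it.
\end{lem}

\begin{proof}
The module $\cH_0$ represents the functor $M\mapsto(\g^{\otimes n}\otimes M)^\fa$. Let $n\in\{2,3\}$, let $\xi$ be an invariant, and let $f\in A$. The elements $\xi_k=f_k\xi$ are $\g$-invariant, and $\sum_kx^{(k)}\xi_k=0$ for all $x\in\g$. Apply $x^{(l)}$ to this identity and sum over an orthonormal basis of $\g$. If $c_\g$ is the eigenvalue of the Casimir element on $\g$, then each $\Omega_{kl}$ acts on $(\g^{\otimes n})^\g$ by $-c_\g/(n-1)$. We obtain $(n-1)\xi_l=\sum_{k\neq l}\xi_k$, so all the $\xi_k$ are equal.

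The $\fa$-invariants are therefore the $\g$-invariants which are killed by the ideal of the diagonal. This is the first assertion. In the second, the Chinese remainder theorem shows that an invariant is separately invariant for the actions on the first two factors and on the last two. It remains to apply the case $n=2$ twice.
\end{proof}

We will combine this with the following standard fact. If a smooth subvariety has codimension $c$ and coordinate ring $B$, then $\Ext^p_R(B,R)$ vanishes for $p\neq c$, and for $p=c$ it is the determinant of the normal bundle. The normal bundle of the small diagonal is $T_X\otimes(\C^n/\C)$, with $\fS_n$ acting on the second factor.

\subsection{Removing an isolated point}\label{ssec:reflection}
Until the end of Section \ref{sec:classification}, we take $\ha=\fa=\g[u]$, so that $R=\C[u_1,\dots,u_n]$. Let $\partial_k$ denote the $1$-cocycle $a\mapsto a'(u_k)$, with values in the $k$-th tensor factor. It transforms under $W$ like the tensor field of the same name.

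\begin{lem}\label{lem:reflection}
Let $M$ be an $R$-module on which $u_k-u_n$ is invertible for all $k<n$. Then cup product with $\partial_n$ is an isomorphism
\[
H^{i-1}(\fa,\g^{\otimes(n-1)}\otimes M)\xrightarrow{\ \sim\ }H^i(\fa,\g^{\otimes n}\otimes M)\qquad\text{for all }i\geq0.
\]
\end{lem}

\begin{proof}
Cochains of $\fa$ are the same as $R$-linear cochains of $\fa\otimes R$. We may therefore replace $\g[u]$ by $\g[z]$, where $z=u-u_n$. The last tensor factor becomes the evaluation module $\g$ at $z=0$. By hypothesis, the action on $N=\g^{\otimes(n-1)}\otimes M$ extends to $\g[z^{\pm1}]$. In view of \eqref{eq:HS}, it suffices to treat cohomology relative to $\g$.

Let $\mathfrak i=\mathfrak b\oplus z\g[z]$. Kostant's theorem \cite{Ko} shows that if $L$ is a locally finite $\g$-module and $\lambda$ is dominant, then $H^p(\mathfrak b,\h;L\otimes\C_{-\lambda})$ vanishes for $p>0$. For $p=0$, it is the space of highest weight vectors of weight $\lambda$ in $L$. Apply this to $L=H^q(z\g[z],N)$, with $\lambda=0$ and $\lambda=\theta$. We find that restriction to $\mathfrak i$ and the $\mathfrak b$-module projection $\g\to\C_{-\theta}$ induce isomorphisms
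\[
H^\bullet(\g[z],\g;N)\cong H^\bullet(\mathfrak i,\h;N),\qquad
H^\bullet(\g[z],\g;N\otimes\g)\cong H^\bullet(\mathfrak i,\h;N\otimes\C_{-\theta}).
\]
They carry $\partial_n$ to the cocycle $e_0^*$ dual to the affine simple root vector $e_0=x_\theta^-z$.

Write $\mathfrak i=\h\oplus\C e_0\oplus\mathfrak u$, where $\mathfrak u$ is the sum of the other positive affine root spaces. The reductive Lie algebra $\mathfrak s=\h\oplus\C e_0\oplus\C ez^{-1}$ normalizes $\mathfrak u$ and acts on $N$. It therefore acts on the cochain complex $K=C^\bullet(\mathfrak u,N)$. Each term of $K$ is a finite sum of $\h$-weight spaces, and so is a semisimple $\mathfrak s$-module.

The two relative complexes of $\mathfrak i$ are the total complexes of
\[
K_0\xrightarrow{\ e_0\ }K_{-\theta}\qquad\text{and}\qquad K_\theta\xrightarrow{\ e_0\ }K_0,
\]
where subscripts denote weights. Up to sign, cup product with $e_0^*$ is the identity of $K_0$. By the representation theory of $\Lsl_2$, the first arrow is surjective with kernel $K^{\mathfrak s}$. The second is injective, and its image is a complement to $K^{\mathfrak s}$. The cup product is thus a quasi-isomorphism.
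\end{proof}

\subsection{Proof of Theorem \ref{thm:HH} I}\label{ssec:n2}
We begin with $n\le2$. The case $n=0$ was recalled in Section \ref{ssec:GL}, and the case $n=1$ follows from it by Lemma \ref{lem:reflection}.

Let $n=2$. By Proposition \ref{pr:support}, $H^0(\fa,\fa^{\otimes2})=0$ and $\cH_1$ is a torsion module. Lemma \ref{lem:coinv} then gives
\begin{equation}\label{eq:H1}
H^1(\fa,\fa^{\otimes2})=\Ext^1_R(\C[u],R)=u_{12}^{-1}R/R.
\end{equation}
The class of $\phi\in u_{12}^{-1}R$ is represented by the coboundary of $\phi\,\Omega$. Thus the generator is Drinfeld's cobracket. The transposition acts on \eqref{eq:H1} by $-1$, and so $H^1(\fa,\Sym^2\fa)=0$.

By Lemma \ref{lem:reflection}, the module $H=H^2(\fa,\fa^{\otimes2})$ becomes free on $\partial_1\cup\partial_2$ when $u_{12}$ is inverted. It is also the second cohomology of a complex of graded free modules
\[
K^q=\Hom_\g(H_q,\g\otimes\g)\otimes R,
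\]
whose first three ranks are $1$, $m_\g$ and $m_\g$. The cohomology groups in degrees $0$, $1$ and $2$ have ranks $0$, $0$ and $1$. The differential $K^2\to K^3$ therefore vanishes, and $H$ is the cokernel of $K^1\to K^2$.

Suppose that $\g\ncong\Lsl_2$. The generators of $K^2$ have degree $-2$ and change sign under $(12)$, and we may take $\partial_1\cup\partial_2$ to be one of them. The generators of $K^1$ have degree $-1$. Hence $\overline H=H/R(\partial_1\cup\partial_2)$ is either zero or a quotient of $R$ by linear forms. It is supported on the diagonal, so it is killed by $u_{12}$, and $(12)$ acts on it by $-1$. It follows that
\[
H^{\fS_2}=\big(R(\partial_1\cup\partial_2)\big)^{\fS_2}=\Lambda^2W .
\]

If $\g\cong\Lsl_2$, then $H=K^2$ is free on an $\fS_2$-invariant generator of degree $-3$. The non-zero class $\partial_1\cup\partial_2$ has degree $-2$ and changes sign under $(12)$. It is therefore $u_{12}$ times a generator, and again $H^{\fS_2}=P$.

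\subsection{Proof of Theorem \ref{thm:HH} II}\label{ssec:n3}
For $n\geq3$, Proposition \ref{pr:support} leaves only the groups $H^2$ with $n=3$ and $n=4$.

For $n=4$, it shows that $H^2(\fa,\fa^{\otimes4})=\Ext^2_R(\cH_0,R)$. By \eqref{eq:depth}, an $\fS_4$-invariant class is determined by its localization at the prime $\fp=(u_{12},u_{34})$. By Lemma \ref{lem:coinv}, the localized group is the determinant of the normal space at $\fp$. The transposition $(12)$ acts on it by $-1$, so there are no invariants.

For $n=3$, the modules $\cH_1$ and $\cH_2$ are torsion, and \eqref{eq:ss} gives an exact sequence
\begin{equation}\label{eq:n3}
0\to\Ext^2_R(\cH_0,R)\to H^2(\fa,\fa^{\otimes3})\to\Ext^1_R(\cH_1,R).
\end{equation}
By Lemma \ref{lem:coinv}, the first term is $(\g^{\otimes3})^\g\otimes T_2\otimes\mathrm{sgn}$. Its space of $\fS_3$-invariants is $(\Lambda^3\g)^\g\otimes T_2\cong T_2$.

By \eqref{eq:depth}, an invariant in the last term is determined by its localization at $\fp=(u_{12})$. Put $\cO=R_\fp$. Lemma \ref{lem:reflection} and \eqref{eq:H1} give
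\[
\Ext^1_\cO((\cH_1)_\fp,\cO)=H^2(\fa,\g^{\otimes3}\otimes\cO)\cong H^1(\fa,\g^{\otimes2}\otimes\cO)=u_{12}^{-1}\cO/\cO.
\]
Once more $(12)$ acts by $-1$, so the last term of \eqref{eq:n3} has no invariants. This completes the proof of Theorem \ref{thm:HH}. \qed

The proof shows that the classes in $T_2\subset H^2(\fa,\fa^{\otimes3})$ are killed by every $u_{ij}$. Note also that $T_2$ is the $\tau$-invariant part of $\HH^2(U)$. By Lemma \ref{lem:yangian}, we may and do scale the last isomorphism of Theorem \ref{thm:HH} so that the Yangian has leading term $\hbar^2\partial^2$.

\section{Deformations: obstructions}\label{sec:obstructions}

Here we decide which first order deformations can be continued. Sections \ref{ssec:brackets}--\ref{ssec:pf-brackets} produce obstructions, and Section \ref{ssec:existence} shows that there are none on $T_2$. We will not need to compute all of $\HH^3(U)$.

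\subsection{Non-vanishing of brackets}\label{ssec:brackets}
In the next statement, the bracket of two subspaces means the span of the brackets of their elements.

\begin{thm}\label{thm:brackets}\hfill
\begin{enumerate}
\item\label{br:1} The cup product embeds $\Lambda^3W$ in $\HH^3(U)$.
\item\label{br:2} If $\rho\in P$ and $\eta\in T_2$ are non-zero, then $[\rho,\eta]\notin[P,P]+\Lambda^3W$.
\item\label{br:3} If $\rho\in P\setminus\Lambda^2W$, then $[\rho,\rho]\notin[\Lambda^2W,P]+\Lambda^3W$. Moreover, $[r,\rho]\notin\Lambda^3W$ for every non-zero $r\in\Lambda^2W$.
\end{enumerate}
\end{thm}

\subsection{Symbols}\label{ssec:symbols}
We detect classes in $\HH^3(U)$ with two $W$-equivariant maps to rational tensor fields.

To define $\sigma$, project to $H^3(\fa,\Sym^3\fa)\subset H^3(\fa,\fa^{\otimes3})$ and invert all the $u_{ij}$. By Lemma \ref{lem:reflection}, the result is a rational multiple of $\partial_1\cup\partial_2\cup\partial_3$. We read it as a tensor field $\phi\,\partial_1\partial_2\partial_3$.

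To define $\sigma'$, project to $H^3(\fa,\Sym^4\fa)\subset H^3(\fa,\fa^{\otimes4})^{\fS_3}$ and invert the $\fS_3$-invariant element $D=u_{14}u_{24}u_{34}$. By Lemma \ref{lem:reflection}, the result lies in
\[
H^2(\fa,\fa^{\otimes3})^{\fS_3}[u_4,D^{-1}]\,\partial_4=T_2[u_4,(u-u_4)^{-1}]\,\partial_4 .
\]
After renaming the variables, we read it as a tensor field $\phi(u_1,u_2)\partial_1^2\partial_2$.

Let $\Cyc$ denote the sum over cyclic permutations of three variables. For $\rho\in P$, $\eta\in T_2$ and $v\in W$, we claim that
\begin{equation}\label{eq:cups}
\sigma(\rho\cup v)=\Cyc(\rho\otimes v),\qquad\sigma'(\rho\cup v)=0,\qquad\sigma'(\eta\cup v)=\eta\otimes v .
\end{equation}
Indeed, the product in $U$ of $\Sym^n\fa$ and $\fa$ lies in $\bigoplus_{i\le n+1}\Sym^i\fa$, and its top component is the shuffle product. This gives the first two formulas. The top component of $\eta\cup v$ is a sum of four shuffles. In three of them, $\eta$ occupies the fourth tensor factor, and these are killed by $D$. The remaining one gives the third formula.

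Given $\rho\in P$ and a tensor field $\xi$ in $u_1,\dots,u_n$, define a tensor field $\rho*\xi$ in $u_1,\dots,u_{n+1}$ as follows. Apply to $\xi$ the vector field $\rho(u,u_{n+1})\partial$, with $u_{n+1}$ treated as a parameter, and multiply by $\partial_{n+1}$. This operation does not depend on the coordinate, so it is $W$-equivariant. It satisfies
\[
(v\wedge w)*\xi=(v\cdot\xi)\otimes w-(w\cdot\xi)\otimes v .
\]
Write $\rho_{ij}=\rho(u_i,u_j)$, and let a dot denote the derivative in $u_1$. For $\rho,\pi\in P$, one finds
\begin{align}
\rho*(f\partial^k)&=\big(\rho_{12}f'(u_1)-k\dot\rho_{12}f(u_1)\big)\,\partial_1^k\partial_2,\label{eq:star1}\\
\Cyc(\rho*\pi)&=\Cyc\big(\rho_{13}\dot\pi_{12}+\pi_{13}\dot\rho_{12}-\rho_{12}\dot\pi_{13}-\pi_{12}\dot\rho_{13}\big)\,\partial_1\partial_2\partial_3.\label{eq:star2}
\end{align}
The second expression is symmetric in $\rho$ and $\pi$, as is the bracket on $\HH^2(U)$.

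\begin{prop}\label{pr:symbols}
For $\rho,\pi\in P$ and $\eta\in T_2$, one has
\[
\sigma[\rho,\pi]=\varsigma\Cyc(\rho*\pi),\qquad\sigma'[\rho,\pi]=0,\qquad\sigma'[\rho,\eta]=\varsigma\,\rho*\eta .
\]
\end{prop}

\begin{proof}
If $\rho\in\Lambda^2W$, this follows from \eqref{eq:leibniz} and \eqref{eq:cups}. That settles the case $\g\ncong\Lsl_2$. For $\Lsl_2$, the difference of the two sides of each identity is $W$-equivariant. By \eqref{eq:residue}, it descends to $\Sym^2T_3$ for the first two identities, and to $T_3\otimes T_2$ for the third. It vanishes by the next lemma.
\end{proof}

\subsection{A lemma on tensor fields}\label{ssec:log}

\begin{lem}\label{lem:log}
Fix $k_1,\dots,k_n$ with sum $3$. Every $W$-module map $\Theta$ from $\Sym^2T_3$ or $T_3\otimes T_2$ to the rational tensor fields $\phi\,\partial_1^{k_1}\cdots\partial_n^{k_n}$ is zero.
\end{lem}

\begin{proof}
We also allow $T_4$ as a source. Let $\xi$ be $\partial^3\partial^3$, $\partial^3\otimes\partial^2$ or $\partial^4$, according to the source, and let $\phi$ be the coefficient of $\Theta(\xi)$. The action of $u\partial$ shows that $\phi$ is homogeneous of negative degree.

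Apply the change of coordinate $g(u)=\epsilon^{-1}\log(1+\epsilon u)$. Since $g'(u)^{-1}=1+\epsilon u$, the series $g\cdot\xi$ is a polynomial in $\epsilon$. Hence so is $g\cdot\Theta(\xi)$, and
\[
\phi(g(u_1),\dots,g(u_n))\in\C(u_1,\dots,u_n,\epsilon).
\]
The series $\log(1+\epsilon u_i)$ are algebraically independent over this field. Thus $\phi$ is constant, and so it is zero. It follows that $\Theta$ kills every coefficient of $g\cdot\xi$, for every change of coordinate $g$.

Let $f\in\C[u]$. Taking $g'=(1+\epsilon f)^{-1/4}$ shows that $\Theta$ vanishes on $T_4$. Taking $g'=(1+\epsilon f)^{-1/3}$ shows that it kills all squares in $\Sym^2T_3$, and these span.

For $T_3\otimes T_2\cong\C[u_1,u_2]$, take $g'=(1+\epsilon f)^{-1}$. Then $\Theta$ kills $f(u_1)^3f(u_2)^2$. By polarization, it kills the value at $(u_1,u_1,u_1,u_2,u_2)$ of every symmetric polynomial in five variables. These values form an algebra. It contains $p=3u_1+2u_2$ and the central moments
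\[
3(2u_{12}/5)^j+2(-3u_{12}/5)^j,
\]
which are non-zero for $j=2,3$. So $\Theta$ kills $\C[p,u_{12}^2,u_{12}^3]$. This is the kernel of the surjective $W$-module map
\[
T_3\otimes T_2\to T_4,\qquad f\partial^3\otimes h\partial^2\mapsto(2f'h-3fh')\partial^4 .
\]
Hence $\Theta$ factors through $T_4$, and is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:brackets}}\label{ssec:pf-brackets}
By \eqref{eq:cups}, the map $\sigma$ identifies $\Lambda^3W$ with the skew-symmetric polynomials in three variables. This proves \eqref{br:1}.

We next observe that
\begin{equation}\label{eq:nonzero}
\rho*(f\partial^k)\neq0\qquad\text{whenever }\rho\neq0,\ f\neq0\text{ and }k\geq1.
\end{equation}
Otherwise, \eqref{eq:star1} shows that $\rho(u_1,u_2)^k/f(u_1)$ is independent of $u_1$. This is impossible, because a skew-symmetric function has a zero or a pole along the diagonal. As $\sigma'$ kills $[P,P]+\Lambda^3W$, Part \eqref{br:2} follows from Proposition \ref{pr:symbols}.

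For \eqref{br:3}, let $\zeta\partial^3\neq0$ be the residue of $\rho$, and choose $a\in\C$ with $\zeta(a)\neq0$. Expand tensor fields in homogeneous components about $(a,a,a)$. By \eqref{eq:star2}, the lowest component of the coefficient of $\Cyc(\rho*\rho)$ is
\[
-6\,\zeta(a)^2/(u_{12}u_{23}u_{31}),
\]
of degree $-3$. The coefficients of elements of $\sigma([\Lambda^2W,P]+\Lambda^3W)$ have only components of degree at least $-1$. This gives the first assertion. Finally, the residue of $\Cyc(r*\rho)$ along $u_1=u_2$ is $r*(\zeta\partial^3)$. It is non-zero by \eqref{eq:nonzero}, so $\sigma[r,\rho]$ is not a polynomial. \qed

\subsection{The algebras \texorpdfstring{$Y_\eta$}{Y}}\label{ssec:existence}
For a linear map $\beta_k$ on $\Sym^kT_2$, we write $\beta_k(\eta)$ for its value on the $k$-th power of $\eta$.

\begin{thm}\label{thm:existence}
There are degree preserving linear maps $\beta_k:\Sym^kT_2\to(C^2)^\tau$, for $k\geq1$, such that $\beta_1(\eta)$ is a cocycle of class $\eta$ and
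\begin{equation}\label{eq:MC}
\dd\beta_k(\eta)+\tfrac12\sum_{i+j=k}[\beta_i(\eta),\beta_j(\eta)]=0 .
\end{equation}
\end{thm}

\begin{proof}
Choose $\beta_1$ on a homogeneous basis. Let $k\geq2$, suppose that $\beta_1,\dots,\beta_{k-1}$ have been found, and let $\beta_{<k}$ be their sum. Let $O(\eta)$ be the second term of \eqref{eq:MC}. It suffices to show that $O(f\partial^2)$ is a coboundary for every $f\in\C[u]$. Indeed, $k$-th powers span $\Sym^kT_2$, so we can then choose $\beta_k$ on a homogeneous basis and average over $\tau$.

Extend scalars to $B=\C[\epsilon]/(\epsilon^{k+1})$. The change of coordinate $g$ with $g(0)=0$ and $g'=(1+\epsilon f)^{-1/2}$ is an automorphism of $U\otimes B$ which commutes with $\dagger$. Transport the product of Lemma \ref{lem:yangian} by $g$. We obtain a $\tau$-invariant deformation $\gamma$ over $B[\![t]\!]$, whose coefficient of $t$ has class
\[
\eta_1=g\cdot\partial^2=(1+\epsilon f)\partial^2 .
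\]

We claim that for $2\le m\le k$, after an equivalence which commutes with $\dagger$, one has
\[
\gamma\equiv\beta_{<k}(t\eta_1+\dots+t^{m-1}\eta_{m-1})\mod t^m
\]
for suitable $\eta_i\in T_2\otimes B$. This is clear for $m=2$. Suppose that it holds for some $m<k$. The associator of the right-hand side vanishes modulo $t^k$. By \eqref{eq:step}, the coefficients of $t^m$ on the two sides differ by a $\tau$-invariant cocycle. Since $\HH^2(U)^\tau=T_2$, this cocycle equals $\beta_1(\eta_m)+\dd b$ with $b$ invariant. The equivalence $1+t^mb$ gives the claim for $m+1$.

For $m=k$, the associator of the right-hand side is $t^kO(\eta_1)$ modulo $t^{k+1}$. By \eqref{eq:step}, $O(\eta_1)$ is a coboundary. Its coefficient of $\epsilon^k$ is $O(f\partial^2)$.
\end{proof}

For $\eta\in\hbar T_2\fml$, the series $\beta(\eta)=\sum_k\beta_k(\eta)$ converges and satisfies $\As(\beta(\eta))=0$. We define $Y_\eta$ to be $U\fml$ with the product $\mu_0+\beta(\eta)$. This proves Theorem \ref{thm:formal}\eqref{form:2}. The case $k=2$ of \eqref{eq:MC} also shows that
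\begin{equation}\label{eq:TT}
[T_2,T_2]=0\quad\text{in }\HH^3(U).
\end{equation}

\section{Classification and rigidity}\label{sec:classification}

We now assemble the results of Sections \ref{sec:cocycles} and \ref{sec:obstructions}. The proof of Theorem \ref{thm:formal} is completed in Sections \ref{ssec:dichotomy} and \ref{ssec:normal}. The remaining subsections prove Theorem \ref{thm:filtered}.

\subsection{Proof of Theorem \ref{thm:formal} I}\label{ssec:dichotomy}
Fix a graded space $P'$ of cocycles which maps isomorphically onto a complement to $\Lambda^2W$ in $P$. It is zero unless $\g\cong\Lsl_2$. Write $\ord$ for the $\hbar$-adic order, with $\ord0=\infty$.

Let $\gamma$ be a deformation. We prove by induction on $m$ that, after an equivalence,
\begin{equation}\label{eq:induction}
\gamma\equiv\gamma':=\alpha(F)+\beta(\eta)+\chi\mod\hbar^m .
\end{equation}
Here $F\in1+\hbar U(W)^{\otimes2}[\hbar]$, $\eta\in\hbar T_2[\hbar]$ and $\chi\in\hbar P'[\hbar]$ have degree less than $m$ in $\hbar$. With $j=\ord(F-1)$, $k=\ord\eta$ and $l=\ord\chi$, we also require the following.
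\begin{enumerate}
\item[(a)] The element \eqref{eq:twist} vanishes modulo $\hbar^m$. If $F\neq1$, then the lowest coefficient of $F-1$ lies in $\Lambda^2W$.
\item[(b)] Each of $j+k$, $l+k$, $j+l$ and $2l$ is at least $m$.
\end{enumerate}
For $m=1$, take $F=1$, $\eta=0$ and $\chi=0$.

Assume the statement for $m$. Let $r\in\Lambda^2W$, $c\in T_2$ and $\rho\in P\setminus\Lambda^2W$ be the classes of the lowest coefficients of the three summands of $\gamma'$. Each is defined and non-zero when the corresponding order is finite. We have
\[
\As(\gamma')=\As(\alpha(F))+[\alpha(F)+\chi,\beta(\eta)]+[\alpha(F),\chi]+\tfrac12[\chi,\chi].
\]
By \eqref{eq:step}, the coefficient of $\hbar^m$ in this expression is a coboundary. Let $\omega\in\Lambda^3W$ be the class attached to $F$ in Section \ref{ssec:twists}. Put $\varepsilon_i=1$ if $i=m$, and $\varepsilon_i=0$ otherwise. Using (b), we obtain
\[
\omega+[\varepsilon_{j+k}\,r+\varepsilon_{l+k}\,\rho,\;c]+\varepsilon_{j+l}[r,\rho]+\tfrac12\varepsilon_{2l}[\rho,\rho]=0\quad\text{in }\HH^3(U).
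\]
Now apply Theorem \ref{thm:brackets}. Part \eqref{br:2} gives $\varepsilon_{j+k}=\varepsilon_{l+k}=0$. Part \eqref{br:3} then gives $\varepsilon_{2l}=0$, and next $\varepsilon_{j+l}=0$. Finally, Part \eqref{br:1} gives $\omega=0$.

Thus (b) holds for $m+1$. Since $\omega=0$, we can add a multiple of $\hbar^m$ to $F$ so that (a) holds for $m+1$. If $F=1$, we add nothing. Now $\As(\gamma')$ vanishes modulo $\hbar^{m+1}$, so $\gamma_m-\gamma'_m$ is a cocycle. By Theorem \ref{thm:HH},
\begin{equation}\label{eq:decompose}
\gamma_m-\gamma'_m=\mu_0\circ r_m+\beta_1(\eta_m)+\chi_m+\dd b
\end{equation}
with $r_m\in\Lambda^2W$, $\eta_m\in T_2$ and $\chi_m\in P'$. Add $\hbar^mr_m$, $\hbar^m\eta_m$ and $\hbar^m\chi_m$ to $F$, $\eta$ and $\chi$, and apply the equivalence $1+\hbar^mb$ to $\gamma$. This gives \eqref{eq:induction} for $m+1$ and preserves (a). It preserves (b) as well, because an order can only change from $\infty$ to $m$.

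The data and the equivalences converge as $m\to\infty$. In the limit, (b) says that $\chi=0$, and that $F=1$ or $\eta=0$. This proves Part \eqref{form:3} of Theorem \ref{thm:formal}.

\subsection{Proof of Theorem \ref{thm:formal} II}\label{ssec:normal}
Let $c=f\partial^2\neq0$, and consider the map $v\mapsto vf'-2v'f$ from $W$ to $T_2$. On polynomials of large degree it raises the degree by exactly $\deg f-1$. Its cokernel therefore has dimension $\deg f-1$ plus the dimension of its kernel. The kernel consists of the constant multiples of $\sqrt f$ which are polynomials. This gives the stated values of $\dim N$.

Let $\gamma=\hbar^k\gamma_k+\cdots$, where $\gamma_k$ has class $c$. For $m>k$ and $v\in W$, the equivalence $\exp(\hbar^{m-k}v)$ changes $\gamma$ by $\hbar^mv\cdot\gamma_k$ modulo $\hbar^{m+1}$. Applying such an equivalence before \eqref{eq:decompose}, we can arrange that $\eta_m\in N$ at every step. This gives the normal form.

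Suppose that $f$ is not a square, and that $\Phi$ is an equivalence from $Y_\eta$ to $Y_{\eta'}$, where $\eta\neq\eta'$ are both in normal form. Write $\Phi=\Psi\exp(v)$ with $v\in\hbar W[\hbar]$ and $\Psi\equiv1$ modulo $\hbar^i$. We start with $v=0$ and $i=1$. Put
\[
m=\min\big(\ord(\eta-\eta'),\,k+\ord v\big),
\]
so that $\exp(v)\cdot\beta(\eta)\equiv\beta(\eta')$ modulo $\hbar^m$.

If $i<m$, then the coefficient of $\hbar^i$ in $\Psi$ is a derivation of $U$. By Theorem \ref{thm:HH}, it is the sum of an inner derivation and some $w\in W$. We compose $\Phi$ with an inner automorphism of $Y_{\eta'}$ and add $\hbar^iw$ to $v$, which increases $i$. After finitely many such steps, $i\geq m$. Comparing the classes of the coefficients of $\hbar^m$ then gives
\[
\eta'_m-\eta_m=v_{m-k}\cdot c .
\]
The two sides lie in complementary subspaces, so both vanish. Since $f$ is not a square, $v_{m-k}=0$. This contradicts the definition of $m$, and completes the proof of Theorem \ref{thm:formal}. \qed

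\subsection{Filtered deformations}\label{ssec:filtered}

\begin{prop}\label{pr:four}
There are exactly four isomorphism classes of filtered deformations of $U$. The three non-trivial ones have leading terms $\hbar\,u\partial\wedge\partial$, $\hbar\,u\partial^2$ and $\hbar^2\partial^2$.
\end{prop}

\begin{proof}
If $\gamma$ is homogeneous, then every choice in Sections \ref{ssec:dichotomy} and \ref{ssec:normal} can be made homogeneous. The leading term $\hbar^kc$ has $c$ of degree $-k$. In negative degrees, $\Lambda^2W$ is spanned by $u\partial\wedge\partial$, and $T_2$ is spanned by $u\partial^2$ and $\partial^2$. After rescaling $u$, the class $c$ is one of these three elements.

In the last two cases $N=0$, so the deformation is $Y_{\hbar^kc}$. In the first case, $r_m=0$ in \eqref{eq:decompose} for all $m\geq2$. The other corrections to $F$ can be chosen to depend only on $F$. Thus $F$ depends only on $c$. This shows that there are at most four classes. All four occur, as $U$, $\UJ$, $Y_{\hbar u\partial^2}$ and $Y(\g)$ show.

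An isomorphism of filtered algebras induces a graded automorphism of $U$, which carries one leading term to the other. It therefore preserves $k$, and the dimension of the stabilizer of $c$ in $\HH^1(U)=W$. The class $u\partial\wedge\partial$ is killed by $\partial$, while $u\partial^2$ has zero stabilizer. So the four classes are distinct.
\end{proof}

\subsection{The twisted Yangian}\label{ssec:twisted}
The next proposition completes the proof of Theorem \ref{thm:filtered}\eqref{filt:1}.

\begin{prop}\label{pr:twisted}
The leading term of $\Ytw$ is a non-zero multiple of $\hbar\,u\partial^2$.
\end{prop}

\begin{proof}
Put $\fa'=\g[u^2]\subset\fa$, and keep the grading $\deg u=1$. After splitting the filtrations, the products of $\Ytw$ and $Y(\g)$ take the form $\mu_0+\mu_2'+\cdots$ and $\mu_0+\mu_2+\cdots$. The inclusion takes the form $\iota_0+\iota_1+\iota_2+\cdots$. In each case, a subscript $i$ indicates degree $-i$. By the proof of Proposition \ref{pr:four}, it suffices to show that $\mu'_2$ has a non-zero component in $H^2(\fa',\Sym^3\fa')$.

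The inclusion is a homomorphism. In degree $-1$, this says that $\iota_1$ restricts to a $1$-cocycle $\fa'\to U$. In degree $-2$, it says that the difference of the classes of $\mu_2'$ and $\mu_2$ in $H^2(\fa',U)$ is represented by
\begin{equation}\label{eq:square}
(x,y)\longmapsto[\iota_1(x),\iota_1(y)].
\end{equation}
The ring $\C[u]$ is free over $\C[u^2]$. Proposition \ref{pr:support} therefore gives $H^1(\fa',\fa^{\otimes n})=0$ for $n\geq3$. As there are no $1$-coboundaries of negative degree, $\iota_1(\fa')$ lies in $\bigoplus_{n\le2}\Sym^n\fa$. By \eqref{eq:H1}, applied to $\fa'$, the quadratic part of $\iota_1$ is the coboundary of $\ell\,\Omega/(u_1^2-u_2^2)$ for a linear form $\ell$. By symmetry, this element is a multiple $\kappa$ of $\Omega/(u_1+u_2)$.

Let $\widehat R_n$ be the completion of $\C[u_1,\dots,u_n]$ at $(1,\dots,1)$. The Poisson bracket of $\Sym\fa$ extends by continuity to $\bigoplus_n(\g^{\otimes n}\otimes\widehat R_n)^{\fS_n}$, and this algebra contains $\kappa$. With $D=\{\kappa,-\}$, the cubic part of \eqref{eq:square} is
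\[
\{Dx,Dy\}=\tfrac12\big(D^2\{x,y\}-\{D^2x,y\}-\{x,D^2y\}\big),
\]
which is a coboundary. The cubic parts of $\mu_2'$ and $\mu_2$ thus have the same class in $H^2(\fa',\g^{\otimes3}\otimes\widehat R_3)$.

It remains to see that this class is non-zero. Since $u_i+u_j$ is invertible in $\widehat R_3$, Lemma \ref{lem:coinv} shows that $\fa$ and $\fa'$ have the same coinvariants $\widehat\cH_0$ on $\g^{\otimes3}\otimes\widehat R_3$. By \eqref{eq:n3} and flat base change, the group $\Ext^2(\widehat\cH_0,\widehat R_3)$ embeds in the second cohomology of both Lie algebras. These embeddings are compatible with restriction. The class of $\mu_2$ is the non-zero element $\partial^2$ of this group.
\end{proof}

\subsection{Coproducts}\label{ssec:coproduct}
We prove Theorem \ref{thm:filtered}\eqref{filt:2}. Let $\mu_0+\mu_1+\cdots$ be the product of $\A$, and let $c$ be the class of $\mu_1$. Write $\Delta$ for the coproduct of $U$, and set $\square(a)=a\otimes1+1\otimes a$. Take the degree $-1$ part of the condition that $\A\to\A\otimes\A$ be a homomorphism, and evaluate it on $\Lambda^2\fa$. It says that $(\Delta-\square)(c)=0$ in $H^2(\fa,U\otimes U)$.

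Symmetrization is an isomorphism of coalgebras. Hence $\Delta-\square$, followed by the product of $\Sym\fa$, acts on $\Sym^n\fa$ by $2^n-2$. Since $c$ has components only for $n=2$ and $n=3$, it is zero. By Proposition \ref{pr:four}, $\A$ is isomorphic to $U$ or to $Y(\g)$. \qed

\subsection{Rigidity}\label{ssec:rigidity}
It remains to prove Theorem \ref{thm:filtered}\eqref{filt:3}. Let $\A$ be $Y(\g)$ or $\Ytw$. We identify it with $U$, with product $\mu=\mu_0+\mu_k+\mu_{k+1}+\cdots$, where $\mu_i$ has degree $-i$. In the first case, $k=2$ and $\mu_k$ has class $c=\partial^2$. In the second, $k=1$ and $c=u\partial^2$. In both cases $W\cdot c=T_2$.

\noindent\textbf{Step 1.} Every class in $\HH^2(\A)$ is represented by a cocycle which raises the filtration degree by a bounded amount.

Let $\mathcal F$ be the free algebra on $\g\oplus\g u$. Lifting the generators gives a surjection $\mathcal F\to\A$, with a filtered linear section $s$. Let $I$ be its kernel. The graded algebra $U$ is finitely presented, by \eqref{eq:yangian} with $\hbar=0$. Lift its relations to elements $r_1,\dots,r_p\in I$. By induction on the degree, each element of $I$ of degree at most $n$ is a sum of terms $ar_ib$ of degree at most $n$.

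A class in $\HH^2(\A)$ defines a square zero extension of $\A$ by $\A$. Lift $\mathcal F\to\A$ to this extension. On $I$, the lift is a bimodule map $\psi:I\to\A$. It raises degrees by a bounded amount, as there are finitely many $r_i$. The class is represented by the cocycle $(a,b)\mapsto\psi(s(a)s(b)-s(ab))$, which proves Step 1.

\noindent\textbf{Step 2.} $\HH^2(\A)=0$.

Write a bounded cocycle as $z=z_n+z_{n-1}+\cdots$, where now $z_i$ has degree $i$. The components of $[\mu,z]=0$ in degrees $n$ and $n-k$ are
\[
\dd z_n=0,\qquad\dd z_{n-k}+[\mu_k,z_n]=0 .
\]
Let $\rho+\eta\in P\oplus T_2$ be the class of $z_n$. By \eqref{eq:TT}, the second equation gives $[c,\rho]=0$. Hence $\rho=0$ by Theorem \ref{thm:brackets}\eqref{br:2}.

Since $W\cdot c=T_2$, we can write $z_n=[\mu_k,v]+\dd b$, with $v\in W$ of degree $n+k$ and $b\in C^1$ of degree $n$. The cocycle $z-[\mu,v+b]$ then has degree at most $n-1$. We repeat this indefinitely. The degrees of the corrections tend to $-\infty$, and $U$ is non-negatively graded, so their sum is finite on each element of $U$. It is a cochain with coboundary $z$.

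\noindent\textbf{Step 3.} $\HH^1(Y(\g))\cong\C$ and $\HH^1(\Ytw)=0$.

A derivation of $\A$ has bounded degree, because $U$ is finitely generated. As in Step 2, its top component is a derivation of $U$, whose class $v\in W$ satisfies $v\cdot c=0$. For $\Ytw$ this forces $v=0$. For $Y(\g)$ it forces $v\in\C\partial$, and $\partial$ lifts to the infinitesimal shift. We can therefore lower the degree by subtracting an inner derivation and, for $Y(\g)$, a multiple of the shift. The process stops, since a derivation of degree at most $-2$ kills the generators.

Finally, the shift is not inner. It lowers degrees, so if it were equal to $[a,-]$, then the top component of $a$ would be central in $U$. As $\HH^0(U)=\C$, the element $a$ would be a scalar. This completes the proof of Theorem \ref{thm:filtered}. \qed

\section{Currents in several variables}\label{sec:varieties}

In this final section we prove Theorem \ref{thm:varieties} and its corollary. We return to the notation of Section \ref{ssec:sheaves}.

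\subsection{Two distinct points}\label{ssec:two}
Let $n=2$. The cup product and the edge map of \eqref{eq:ss} give $R$-linear maps
\begin{equation}\label{eq:edge}
\Vect(X)\otimes_\C\Vect(X)\to H^2(\ha,\fa^{\otimes2})\to\Hom_R(\cH_2,R).
\end{equation}
Their composite is the transpose of a map $\varpi:\cH_2\to\Omega^1_A\otimes_\C\Omega^1_A$.

\begin{lem}\label{lem:two}
The map $\varpi$ is surjective away from the diagonal, and its kernel is a torsion module. Hence $\Hom_R(\cH_2,R)$ embeds in the space of sections of $T_X\boxtimes T_X$ over the complement of the diagonal.
\end{lem}

\begin{proof}
Take a prime off the diagonal, with residue field $K$, and let $p\neq q$ be the corresponding $K$-points of $X$. It suffices to show that $\varpi\otimes K$ is bijective. By Proposition \ref{pr:support}, $\cH_0$ and $\cH_1$ vanish at this prime, so the formation of $\cH_2$ commutes with passage to $K$. Extend scalars to $K$ and dualize. We must show that the cup product
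\[
T_pX\otimes T_qX\to H^2(\ha,V)
\]
is bijective, where $V=\g\otimes\g$ is the evaluation module at $p$ and $q$.

Let $I\subset A$ be the ideal of the two points, and let $\fk\subset\ha$ be the preimage of $\g\otimes I$. As in Proposition \ref{pr:support}, the Hochschild--Serre spectral sequence gives
\[
H^2(\ha,V)=\Hom_{\g\oplus\g}(H_2(\fk),V).
\]
Since $V$ is simple, such a homomorphism is determined by its restriction to weight $2\theta$. In $\Lambda^2\fk$, this weight space is spanned by the cycles $ef\wedge eg$ with $f,g\in I$. Write the value on such a cycle as $\phi(f,g)\,e\otimes e$. Then $\phi$ is a skew form on $I$. For $a\in A$, let $a_1$ and $a_2$ act on bilinear forms by multiplying the first and the second argument by $a$. Equivariance under $\h\otimes A$ says that
\[
(a_1+a_2)\phi=(a(p)+a(q))\phi .
\]

Choose $b\in A$ with $b(p)=1$ and $b(q)=-1$. The last identity, for $b$ and for $b^2$, gives $b_2\phi=-b_1\phi$ and $b_1^2\phi=\phi$. For $a\in I$, the same identity for $a$ and for $ab$ gives $a_1b_1\phi=0$, and hence $a_1\phi=0$. Thus $\phi$ is a skew form on $I/I^2=T_p^*X\oplus T_q^*X$. Since $(b_1+b_2)\phi=0$, it vanishes on each of the two summands. So $\phi\in T_pX\otimes T_qX$. The cup product realizes each such form exactly once.
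\end{proof}

\subsection{Proof of Theorem \ref{thm:varieties} I}
Let $d\geq2$. By Proposition \ref{pr:support}, only $n=2$ contributes, and $\cH_1$ is then supported on the diagonal. As the diagonal has codimension $d\geq2$, we have $\Ext^p_R(\cH_1,R)=0$ for $p\le1$. For the same reason, sections of $T_X\boxtimes T_X$ extend across the diagonal, so the composite \eqref{eq:edge} is bijective. By \eqref{eq:ss} and Lemma \ref{lem:coinv},
\[
H^2(\ha,\fa^{\otimes2})=\Vect(X)^{\otimes2}\oplus\Ext^2_R(A,R).
\]
The $\fS_2$-invariants of the first summand form $\Lambda^2\Vect(X)$. The second summand vanishes if $d\geq3$. If $d=2$, it is $\Gamma(X,\Lambda^2T_X)$, and the transposition acts on it by $(-1)^2=1$. This proves the theorem for $d\geq2$.

\subsection{Proof of Theorem \ref{thm:varieties} II}
Let $d=1$ and $\g\ncong\Lsl_2$. The argument of Section \ref{ssec:n3} for $n\geq4$ applies unchanged. So do the sequence \eqref{eq:n3} and the computation of its first term. For $n=2$, there is an exact sequence
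\[
0\to\Ext^1_R(\cH_1,R)\to H^2(\ha,\fa^{\otimes2})\to\Hom_R(\cH_2,R).
\]
Two statements remain to be proved. First, $\Ext^1_R(\cH_1,R)$ has no $\fS_n$-invariants for $n=2,3$. Second, the section attached by Lemma \ref{lem:two} to an $\fS_2$-invariant class has no pole. We reduce both to the case of the line.

Let $\fp$ be the generic point of the divisor where the first two points coincide. Put $\cO=R_\fp$ and $E=\operatorname{Frac}(\cO)/\cO$. Choose a non-constant $u\in A$. Then $\cO$ is flat over $\C[u_1,\dots,u_n]$, with uniformizer $u_{12}$. The inclusion $\g[u]\subset\fa$ lifts to $\ha$, since $H^2(\g[u],\C)=0$. For $n=2$, Section \ref{ssec:n2} shows that the $\fS_2$-invariants of $H^2(\g[u],\g^{\otimes2}\otimes\cO)$ lie in $\cO(\partial_1\cup\partial_2)$. Restriction to $\g[u]$ therefore proves the second statement.

For the first, note that $\Ext^1_\cO((\cH_1)_\fp,\cO)=H^1(\ha,\g^{\otimes n}\otimes E)$. The corresponding group for $\g[u]$ is the torsion submodule of $H^2(\g[u],\g^{\otimes n}\otimes\cO)$. By Sections \ref{ssec:n2} and \ref{ssec:n3}, the transposition $(12)$ acts on the latter by $-1$. In view of \eqref{eq:depth}, it suffices to show that a $1$-cocycle $\ha\to\g^{\otimes n}\otimes E$ which vanishes on $\g[u]$ is zero.

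The kernel of its $\cO$-linear extension is a subalgebra $\mathfrak s\subset\ha\otimes\cO$. Let $I=I_1\cdots I_n$, in the notation of Section \ref{ssec:vanishing}. Since $\g\otimes I$ acts trivially, the image of $\mathfrak s$ in $\fa\otimes\cO$ contains $\g\otimes(\cO[u]+I^2)$. The function $u$ is \'etale at the points determined by $\fp$, and separates the distinct ones. By Nakayama's lemma, $\cO[u]+I^2=A\otimes\cO$. Thus $\mathfrak s$ maps onto $\fa\otimes\cO$. As $\ha$ is perfect, $\mathfrak s=\ha\otimes\cO$. \qed

\subsection{Deformations of the bracket}\label{ssec:bracket}
From now on, $A=\C[u_1,\dots,u_d]$ with $d\geq2$, and $\ha=\ha_d$. The next lemma belongs to the theory of root graded Lie algebras \cite{BM}; we include the short argument.

\begin{lem}\label{lem:bracket}
If $\g$ is not of type $\mathsf A$, then $H^2(\ha,\fa)=0$. If $\g=\Lsl_l$ with $l\geq3$, and $d=2$, then $H^2(\ha,\fa)$ embeds in $A\,\partial_{u_1}\wedge\partial_{u_2}$, compatibly with bidegrees.
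\end{lem}

\begin{proof}
Let $\mathfrak e$ be an abelian extension of $\ha$ by $\fa$. The subalgebra $\g$ lifts to $\mathfrak e$, and $\mathfrak e=(\g\otimes B)\oplus\mathfrak e^\g$, where the vector space $B$ is an extension of $A$ by $A$. The first summand generates $\mathfrak e$, because $\ha$ is perfect. If $m_\g=1$, the bracket has the form
\begin{equation}\label{eq:rootgraded}
[xa,yb]=[x,y]\,ab+(x,y)\langle a,b\rangle,
\end{equation}
with a commutative product on $B$ and $\langle a,b\rangle\in\mathfrak e^\g$.

Take orthonormal $x,z\in\h$. The Jacobi identity for $xa,xb,zc$ shows that $\langle a,b\rangle$ is central. Next take $x,y,z\in\g$ with $[x,z]=0$ and $[[x,y],z]\neq0$. The Jacobi identity for $xa,yb,zc$ shows that $B$ is associative. Thus $\mathfrak e$ is a central extension of $\g\otimes B$. The homomorphism $B\to A$ splits, as $A$ is a polynomial ring. The universal property of $\ha$ then splits $\mathfrak e$.

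For $\Lsl_l$, define a product on $B$ by $[E_{12}a,E_{23}b]=E_{13}\,ab$. By \cite{BM}, it makes $B$ an alternative algebra. Its commutator factors through a map $A\times A\to A$, which depends linearly on the class of $\mathfrak e$. We send this class to the commutator of $u_1$ and $u_2$. If that vanishes, then lifts of $u_1$ and $u_2$ generate a commutative associative subalgebra, by Artin's theorem. This subalgebra maps onto $A$, so $B$ is commutative. The bracket then has the form \eqref{eq:rootgraded}, and $\mathfrak e$ splits as before.
\end{proof}

\subsection{Proof of Corollary \ref{cor:affine}}
Assume the hypotheses of either part. For $j\geq1$, a subscript $-j$ denotes the cohomology of the cochains of degree $-j$.

The center $Z$ of $\ha$ is $\Omega^1_A/dA$ \cite{Ka}, and lies in degrees at least $2$. The module $\Sym^m\ha$ has a finite filtration with quotients $\Sym^kZ\otimes\Sym^{m-k}\fa$. We have $H^2(\ha,\C)=0$. By Theorem \ref{thm:varieties} and Lemma \ref{lem:bracket}, all the groups $H^2(\ha,\Sym^n\fa)$ lie in degrees at least $-2$. The quotients with $k\geq1$ thus contribute nothing in negative degrees, and
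\[
H^2(\ha,\Sym^m\ha)_{-j}\hookrightarrow H^2(\ha,\Sym^m\fa)_{-j}.
\]
In particular, the left-hand side vanishes for $m\geq3$.

We must check that this vanishing passes to the direct sum. Let $z=\sum_{m\geq3}z_m$ be a cocycle of degree $-j$ with values in $\bigoplus_{m\geq3}\Sym^m\ha$. Write each $z_m$ as the coboundary of a cochain $b_m$ of degree $-j$. The sum $\sum_mb_m$ is finite on every element provided that it is finite on the generators $\g$ and $\g u_i$. For $j\geq2$, each $b_m$ kills the generators.

For $j=1$, we have $b_m(\g)=0$ and $b_m(\g u_i)\subset\Sym^m\g$. Restrict $z$ to $\g[u_i]$, and project its values along the retraction $\ha\to\g[u_i]$. The cohomology of $\g[u_i]$ commutes with direct sums, so the resulting cocycle has a primitive of degree $-1$. By Theorem \ref{thm:HH}, each component of such a primitive is unique. Hence $b_m(\g u_i)=0$ for almost all $m$. We conclude that
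\begin{equation}\label{eq:negative}
\HH^2(U(\ha))_{-j}\hookrightarrow H^2(\ha,\fa)_{-j}\oplus H^2(\ha,\Sym^2\fa)_{-j}.
\end{equation}

Let $d=2$. By \eqref{eq:negative}, $\HH^2(U(\ha))$ vanishes in degrees at most $-3$. By \eqref{eq:step}, a bihomogeneous deformation is therefore determined by the class of its coefficient of $\hbar$. This class has bidegree $(-1,-1)$. It lies in a space of dimension at most $2$, or at most $3$ in type $\mathsf A$, which contains $\partial_{u_1}\cup\partial_{u_2}\neq0$.

The obstructions to lifting $\partial_{u_1}$ and $\partial_{u_2}$ to bihomogeneous derivations $D_1$ and $D_2$ of the deformation have degree at most $-3$, so they vanish. The commutator $[D_1,D_2]$ has degree $-2$, so it kills the generators and is zero. We may thus twist the product by $\exp(\lambda\hbar\,D_1\otimes D_2)$ for any $\lambda\in\C$; this is what is meant by twisting by the translations. It adds $\lambda\,\partial_{u_1}\cup\partial_{u_2}$ to the class. This proves Part \eqref{aff:1}.

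Let $d\geq3$, and let $\mathfrak w$ be the Lie algebra of affine vector fields. The negative degree part of $\Lambda^2\Vect(X)$ lies in $\Lambda^2\mathfrak w$. By \eqref{eq:negative}, every class of negative degree in $\HH^2(U(\ha))$ comes from $\Lambda^2\mathfrak w$.

Moreover, $\Lambda^3\mathfrak w\to\HH^3(U(\ha))$ is injective. To see this, project the cocycle of $\omega\in\Lambda^3\mathfrak w$ to $\Sym^3\fa$, and evaluate it at three distinct points $p_1,p_2,p_3$. Choose functions $\varphi_1,\varphi_2,\varphi_3$ which vanish at all three points, with $d\varphi_i(p_k)=0$ for $i\neq k$. The elements $e\varphi_i$ commute and act trivially on the evaluation module, so coboundaries vanish on $e\varphi_1\wedge e\varphi_2\wedge e\varphi_3$. Our cocycle takes the value
\[
\omega\big(d\varphi_1(p_1),d\varphi_2(p_2),d\varphi_3(p_3)\big)\,e\otimes e\otimes e
\]
there, where $\omega$ is viewed as a section of $T_X^{\boxtimes3}$. If $\omega\neq0$, this value is non-zero for suitable choices.

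The induction of Section \ref{ssec:dichotomy} now applies to homogeneous deformations of $U(\ha)$, with $\mathfrak w$ in place of $W$ and with $\eta=\chi=0$. This proves Part \eqref{aff:2}. \qed

\end{document}
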